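\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Cone}{\mathcal{C}^1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of smooth extension]{A short proof of the $\Cone$ extension theorem for subspaces of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a Banach space on which Lipschitz functions are uniform limits of $\Cone$ functions, with Lipschitz constants larger by at most a fixed factor $C_0$. Jim\'enez-Sevilla and S\'anchez-Gonz\'alez proved that every $\Cone$ (Lipschitz) function on a closed subspace $Y$ of $X$ has a $\Cone$ (Lipschitz, respectively) extension to $X$. We give a short, self-contained proof, in which the Lipschitz constant grows by a factor of at most $30C_0$. It rests on one observation: if $X\setminus Y$ is placed first in a well-ordered open covering, the usual partition of unity satisfies an estimate of Whitney type. The proof also applies to closed subsets of $X$.
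\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the following question. Given a closed subspace $Y$ of a Banach space $X$, is every $\Cone$ function $f:Y\to\Real$ the restriction of a $\Cone$ function on $X$? Composition with a projection settles the case of a complemented subspace. For other subspaces the extension has to be assembled from local approximations.

D. Azagra, R. Fry and L. Keener \cite{AFK} gave a positive answer when $X^*$ is separable. M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez \cite{JS1} did so for all spaces with the property $(*)$ defined below. They also treated closed subsets and, in \cite{JS2}, vector-valued maps. M. Johanis and L. Zaj\'{\i}\v{c}ek \cite{JZ} found a flaw in \cite{JS2} and gave a more transparent proof for closed subsets, which is the most recent one known to us. It takes its partitions of unity from the theory of partition rings in \cite{HJbook}. It also starts from a continuous field of functionals on $X$, so that for a subspace one first lifts $f'$ by the Bartle--Graves theorem.

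The scheme of \cite{AFK,JS1} is to find a $\Cone$ function $G$ on $X$ with $\Lip(f-G|_Y)$ small, to repeat with the remainder, and to sum a series. The function $G$ is obtained by gluing local approximations. The difficulty is that the series requires a bound for $G'$ on all of $X$, while the partition of unity has no uniform Lipschitz bound. Those papers therefore force the local approximations to stay extremely close to a common function even away from $Y$. This takes a strengthened form of $(*)$, with separate control on $X$ and on $Y$ (\cite[Lemma 1]{AFK}, \cite[Lemma 2.3]{JS1}), whose proof is a further gluing construction.

Our aim is to show that the local approximations need no adjustment away from $Y$. At distance $d$ from $Y$ they disagree by $O(d)$, up to negligible errors, just because they are Lipschitz. If the covering is well ordered \emph{with $X\setminus Y$ first}, the cut-off functions that multiply these discrepancies have slopes bounded by a geometric progression of sum $O(1/d)$. The product of the two quantities is bounded.

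As a result the strengthened form of $(*)$ disappears. So does the need to approximate continuous functions or to carry uniform norms through the iteration, and a single gluing serves both the Lipschitz and the general case. We quote no theorem on paracompactness, partitions of unity or selections. Apart from $(*)$ and elementary calculus, we use only the Hahn--Banach theorem, a well-ordering and formula \eqref{mcshane}.

The other ingredients are not new. The iteration, modelled on Tietze's theorem, is that of \cite{AFK}. The gluing of corrected Taylor polynomials goes back to N. Moulis \cite{Moulis} and is used in \cite{AFK,HJ,JS1}. The sets in Lemma \ref{partition} come from the standard proofs that metric spaces are paracompact (\cite{Stone,Rudin}, \cite[Lemma 39.2]{Munkres}), and the functions built on them are as in \cite[Lemma 2.2]{JS1}. Balancing slopes against the distance to a closed set is H. Whitney's idea \cite{Whitney}. What we add is assertion (iii) of Lemma \ref{partition} and its use in \eqref{global}.

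\smallskip
All spaces are real and derivatives are in the Fr\'echet sense. We write $B(x,r)$ for an open ball of $X$, $\Lip(u)$ for the least Lipschitz constant of $u$, and $\supp u$ for the closure of $\{u\ne0\}$. The index $n$ runs over $1,2,\dots$.

\begin{defn}[\cite{JS1}]
A Banach space $X$ has property $(*)$ with constant $C_0\ge1$ if to each Lipschitz $u:X\to\Real$ and each $\eta>0$ there corresponds $g\in\Cone(X)$ with $|g-u|<\eta$ on $X$ and $\Lip(g)\le C_0\Lip(u)$.
\end{defn}

Examples are the spaces with separable dual, the spaces $c_0(\Gamma)$ and all Hilbert spaces; see \cite{HJ,JS1}. A Lipschitz function $u$ on a non-empty set $S\subset X$ extends to $X$ with the same constant, by McShane's formula \cite{McShane}
\begin{equation}\label{mcshane}
x\longmapsto\inf_{s\in S}\{u(s)+\Lip(u)\|x-s\|\}.
\end{equation}
We may thus apply $(*)$ to such a function too, obtaining $g\in\Cone(X)$ with $|g-u|<\eta$ on $S$ and $\Lip(g)\le C_0\Lip(u)$.

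The result to be proved is \cite[Theorem 1.2]{JS1}, with an explicit constant.

\begin{thm}\label{main}
Suppose that $X$ has property $(*)$ with constant $C_0$ and that $Y$ is a closed subspace of $X$. Every $f\in\Cone(Y)$ is the restriction of some $H\in\Cone(X)$. If $f$ is Lipschitz, $H$ can be chosen with $\Lip(H)\le 30C_0\Lip(f)$.
\end{thm}

We also recover its companion for convex sets, \cite[Theorem 1.4]{JS1}.

\begin{thm}\label{convex}
Suppose that $X$ has property $(*)$ with constant $C_0$ and that $Y\subset X$ is non-empty, closed and convex. Let $f$ be a real function on a neighbourhood of $Y$, differentiable at each point of $Y$, such that $f':Y\to X^*$ is continuous. Then $f|_Y$ is the restriction of some $H\in\Cone(X)$. If $f|_Y$ is Lipschitz, $H$ can be chosen with $\Lip(H)\le30C_0\Lip(f|_Y)$.
\end{thm}

Section 2 contains the whole proof of Theorem \ref{main}. The Appendix supplies the one extra estimate needed for arbitrary closed sets and deduces Theorem \ref{convex}.

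\section{The proofs}

From now on $X$ has property $(*)$ with constant $C_0$, the set $Y\subset X$ is non-empty and closed, and $d(x):=\dist(x,Y)$. We begin with the partition of unity.

\begin{lem}\label{partition}
Let $\{U_\gamma\}_{\gamma\in\Gamma}$ be an open covering of $X$, with $0\in\Gamma$ and $U_0=X\setminus Y$. There are open sets $W_{n,\gamma}\subset U_\gamma$ and a locally finite $\Cone$ partition of unity $\{\psi_n\}_{n\ge1}$ on $X$ such that, for each $n$,
\begin{itemize}
\item[(i)] the sets $W_{n,\gamma}$, $\gamma\in\Gamma$, are pairwise disjoint, and their union $W_n$ contains $\supp\psi_n$;
\item[(ii)] $\Lip(\psi_n)\le 4C_02^n$;
\item[(iii)] if $\gamma\ne0$ and $x\in W_{n,\gamma}$, then $\dist(x,Y\cap U_\gamma)=d(x)<2^{-n}$.
\end{itemize}
\end{lem}

\begin{proof}
Well-order $\Gamma$ so that $0$ comes first, and put
\[
A_{n,\gamma}=\{a: B(a,2^{1-n})\subset U_\gamma\}\setminus\bigcup_{\beta<\gamma}U_\beta,
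\qquad
W_{n,\gamma}=\bigcup_{a\in A_{n,\gamma}}B(a,2^{-n}).
\]
If $\beta<\gamma$, a point of $A_{n,\gamma}$ lies outside $U_\beta$, hence at distance at least $2^{1-n}$ from each point of $A_{n,\beta}$. So $W_{n,\beta}\cap W_{n,\gamma}=\emptyset$. If $\gamma\neq0$, then $A_{n,\gamma}$ misses $U_0$, that is, $A_{n,\gamma}\subset Y$. Thus each $x\in W_{n,\gamma}$ satisfies $d(x)<2^{-n}$ and $B(x,2^{-n})\subset U_\gamma$, which gives (iii).

The sets $A_n=\bigcup_\gamma A_{n,\gamma}$ cover $X$: if $\gamma$ is the first index with $x\in U_\gamma$, then $x\in A_{n,\gamma}$ for large $n$. Use $(*)$ to approximate $\min\{1,2^n\dist(\cdot,A_n)\}$ (the constant $1$ if $A_n=\emptyset$) with error less than $1/5$. Compose the result with a $2$-Lipschitz $\Cone$ function $\Real\to[0,1]$ equal to $1$ on $(-\infty,1/5]$ and to $0$ on $[4/5,\infty)$. This gives a $\Cone$ function $h_n:X\to[0,1]$ with $h_n=1$ on a neighbourhood of $A_n$, $\supp h_n\subset W_n$ and $\Lip(h_n)\le2C_02^n$. Set
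\[
\psi_n=h_n\prod_{k<n}(1-h_k),\qquad\text{so that}\qquad\sum_{n\le N}\psi_n=1-\prod_{n\le N}(1-h_n).
\]
Near a point of $A_N$ this sum equals $1$, and all $\psi_n$ with $n>N$ vanish. Finally, $\supp\psi_n\subset W_n$ and $\Lip(\psi_n)\le\sum_{k\le n}2C_02^k\le4C_02^n$.
\end{proof}

The next result is the step to be iterated. It takes the place of both Lemma 2.3 and Theorem 2.4 of \cite{JS1}.

\begin{thm}\label{step}
Let $Y$ be a closed subspace of $X$ and $f\in\Cone(Y)$. There is $G\in\Cone(X)$ with $\Lip(f-G|_Y)\le1/10$. If $\Lip(f)\le1$, then $G$ can be chosen so that also $\Lip(G)\le27C_0$.
\end{thm}

\begin{proof}
Let $\delta=1/(60C_0)$. Cover $Y$ by open balls $U_\gamma$, $\gamma\ne0$, with centres $y_\gamma\in Y$, such that $\|f'-f'(y_\gamma)\|_{Y^*}\le\delta$ on $Y\cap U_\gamma$. Add $U_0=X\setminus Y$ and apply Lemma \ref{partition}.

For $\gamma\ne0$, let $\ell_\gamma\in X^*$ be a norm-preserving extension of $f'(y_\gamma)$. Then $f-\ell_\gamma$ is $\delta$-Lipschitz on the convex set $Y\cap U_\gamma$. Applying $(*)$ to it and adding $\ell_\gamma$ back, we get $g_{n,\gamma}\in\Cone(X)$ with
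\begin{equation}\label{local}
|g_{n,\gamma}-f|\le\delta4^{-n}\ \text{ on } Y\cap U_\gamma,\qquad \Lip(g_{n,\gamma}-\ell_\gamma)\le C_0\delta .
\end{equation}
For the moment let $g_{n,0}\in\Cone(X)$ be arbitrary. Define $g_n\in\Cone(W_n)$ by $g_n=g_{n,\gamma}$ on $W_{n,\gamma}$, and put
\[
G=\sum_n\psi_ng_n,
\]
each term being extended by zero outside $W_n$. By (i) and local finiteness, $G\in\Cone(X)$. Since $\sum_n\psi_n'=0$, for all $x\in X$ and $c\in\Real$ we have
\begin{equation}\label{derivative}
G'(x)=\sum_{n:\,x\in W_n}\psi_n(x)\,g_n'(x)+\sum_{n:\,x\in W_n}(g_n(x)-c)\,\psi_n'(x).
\end{equation}

Let $y\in Y$. If $y\in W_{n,\gamma}$, then $\gamma\neq0$, so \eqref{local} gives $|g_n(y)-f(y)|\le\delta4^{-n}$ and $\|g_n'(y)|_Y-f'(y)\|\le C_0\delta+\delta\le 2C_0\delta$. From (ii) and \eqref{derivative} with $c=f(y)$,
\begin{equation}\label{onY}
\|G'(y)|_Y-f'(y)\|\le2C_0\delta+\sum_n\delta4^{-n}\cdot4C_02^n=6C_0\delta=\frac1{10}.
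\end{equation}
As $Y$ is convex, $\Lip(f-G|_Y)\le1/10$.

Suppose now that $\Lip(f)\le1$, and let $F$ be a $1$-Lipschitz extension of $f$ to $X$. By $(*)$, choose $g_{n,0}$ with $|g_{n,0}-F|\le\delta4^{-n}$ on $X$ and $\Lip(g_{n,0})\le C_0$. For $\gamma\neq0$ we have $\|\ell_\gamma\|\le1$, hence $\Lip(g_{n,\gamma})\le2$ and $\Lip(g_{n,\gamma}-F)\le3$. So \eqref{local} and (iii) show that
\[
|g_n(x)-F(x)|\le\delta4^{-n}+3d(x)\quad\text{and}\quad 2^nd(x)<1
\qquad(x\in W_{n,\gamma},\ \gamma\ne0).
\]
Thus the additional error $3d(x)$ occurs only for those $n$ with $2^nd(x)<1$. For any $x\in X$, (ii) and \eqref{derivative} with $c=F(x)$ give
\begin{equation}\label{global}
\|G'(x)\|\le 2C_0+4C_0\delta+12C_0\sum_{n:\,2^nd(x)<1}2^nd(x)\le27C_0,
\end{equation}
because the last sum is geometric and at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $f$ be Lipschitz. We may assume that $L=\Lip(f)>0$. Start with $f_0=f$. Given $f_k\in\Cone(Y)$ with $\Lip(f_k)\le10^{-k}L$, apply Theorem \ref{step} to $10^kf_k/L$ and rescale. We obtain $G_k\in\Cone(X)$ such that, with $f_{k+1}=f_k-G_k|_Y$,
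\[
\Lip(G_k)\le27C_0\,10^{-k}L,\qquad\Lip(f_{k+1})\le10^{-k-1}L.
\]
Add a constant to $G_k$ so that $G_k(0)=f_k(0)$. Then $f_k$ and $G_k$ vanish at $0$ for $k\ge1$. Hence $H=\sum_{k\ge0}G_k$ converges uniformly on bounded sets, and $\sum_k G_k'$ converges uniformly on $X$. So $H\in\Cone(X)$ and $\Lip(H)\le\frac{10}{9}\cdot27C_0L=30C_0L$. On $Y$ we have $f-\sum_{j<k}G_j=f_k\to0$ pointwise, and therefore $H|_Y=f$.

For an arbitrary $f\in\Cone(Y)$, Theorem \ref{step} gives $G\in\Cone(X)$ such that $f-G|_Y$ is Lipschitz. Extend this difference by the previous case and add $G$.
\end{proof}

\section{Appendix. Extension from closed subsets}

Let $Y\subset X$ be any non-empty closed set, and let $Z$ be a closed subspace of $X$ containing $Y-Y$. In \cite{JS1}, $Z$ is the smallest such subspace. For $Z=X$ the condition below is Whitney's, in the form used in \cite{JS2,JZ}.

\begin{defn}
A pair $(f,D)$, where $f:Y\to\Real$ and $D:Y\to Z^*$, satisfies condition $(E)$ if $D$ is continuous and, given $y\in Y$ and $\varepsilon>0$, there is $r>0$ with
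\[
|f(z)-f(w)-D(y)(z-w)|\le\varepsilon\|z-w\|\qquad(z,w\in Y\cap B(y,r)).
\]
We write $\|(f,D)\|=\max\{\Lip(f),\sup_{y\in Y}\|D(y)\|\}\in[0,\infty]$.
\end{defn}

For $G\in\Cone(X)$, let $JG$ be the pair formed by $G|_Y$ and $y\mapsto G'(y)|_Z$. It satisfies $(E)$ by the mean value theorem, and $\|JG\|\le\Lip(G)$. The converse is the extension theorem in the appendix of \cite{JS1}, where the bound is $(1+33C_0)(\Lip(f)+\sup_Y\|D\|)$.

\begin{thm}\label{closed}
If $(f,D)$ satisfies $(E)$, then $(f,D)=JH$ for some $H\in\Cone(X)$. If $\|(f,D)\|$ is finite, $H$ can be chosen with $\Lip(H)\le30C_0\|(f,D)\|$.
\end{thm}

\begin{proof}
We first find $G\in\Cone(X)$ with $\|(f,D)-JG\|\le1/10$, and with $\Lip(G)\le27C_0$ if $\|(f,D)\|\le1$. Let $\delta=1/(60C_0)$. By $(E)$, we can cover $Y$ by open balls $U_\gamma$ with centres $y_\gamma\in Y$ so that, on $Y\cap U_\gamma$, we have $\|D-D(y_\gamma)\|\le\delta$ and $f-\ell_\gamma$ is $\delta$-Lipschitz. Here $\ell_\gamma\in X^*$ is a norm-preserving extension of $D(y_\gamma)$. Construct $G$ from these data as in Theorem \ref{step}. Estimate \eqref{global} is unchanged, and \eqref{onY} now reads $\|G'(y)|_Z-D(y)\|\le1/10$. Only the bound for $\Lip(f-G|_Y)$, which used convexity, needs another argument.

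Define $e_n:Y\to\Real$ as $g_n-f$ on $Y\cap W_n$ and as $0$ elsewhere. Then $G-f=\sum_n\psi_ne_n$ on $Y$. By \eqref{local}, $|e_n|\le\delta4^{-n}$, and $e_n$ is $2C_0\delta$-Lipschitz on each $Y\cap W_{n,\gamma}$. We claim that, for $y,z\in Y$,
\[
|\psi_n(y)e_n(y)-\psi_n(z)e_n(z)|\le\bigl(2C_0\delta\,\psi_n(y)+\delta4^{-n}\Lip(\psi_n)\bigr)\|y-z\|.
\]
If the segment $[y,z]$ lies in $W_n$, then by connectedness it lies in a single $W_{n,\gamma}$. The claim follows on writing the difference as
\[
\psi_n(y)(e_n(y)-e_n(z))+(\psi_n(y)-\psi_n(z))e_n(z).
\]
Otherwise $\psi_n$ vanishes at a point of the segment. Then $\psi_n(y)+\psi_n(z)\le\Lip(\psi_n)\|y-z\|$, and the claim follows from $|e_n|\le\delta4^{-n}$. Summing over $n$ gives $\Lip(f-G|_Y)\le6C_0\delta=1/10$.

The pair $(f,D)-JG$ again satisfies $(E)$. We can therefore repeat the proof of Theorem \ref{main} with the remainders $(f_{k+1},D_{k+1})=(f_k,D_k)-JG_k$, using $\|(f_k,D_k)\|$ in place of $\Lip(f_k)$ and a fixed point of $Y$ in place of the origin. Both $f_k$ and $D_k$ tend to zero pointwise, so $JH=(f,D)$.
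\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $Z$ be the closed linear span of $Y-Y$, and let $D(y)=f'(y)|_Z$. The mean value theorem on segments of $Y$ shows that $(f|_Y,D)$ satisfies $(E)$. Suppose that $L=\Lip(f|_Y)$ is finite. For $y,a,b\in Y$ and $0<t\le1$,
\[
|f(y+t(a-y))-f(y+t(b-y))|\le tL\|a-b\|,
\]
and so $|f'(y)(a-b)|\le L\|a-b\|$. Since $Y-Y$ is convex and symmetric, the positive multiples of its elements form a dense subspace of $Z$. Hence $\|D(y)\|\le L$. Both assertions now follow from Theorem \ref{closed}.
\end{proof}

\end{document}
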